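\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Sub}{\mathcal S}
\newcommand{\Nor}{\mathcal N}
\newcommand{\UU}{\mathbb U}
\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Universal Chabauty spaces of computable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melnikov and Nies proved that the Chabauty space $\Sub(G)$ of a computably locally compact group is effectively closed ($\Pi^0_1$), and that for a suitably built presentation it is not computably closed. We prove a converse: every $\Pi^0_1$ class is computably homeomorphic to a clopen subset of $\Sub(F_2\times F_2)$. This determines $\Sub(F_2\times F_2)$ up to computable homeomorphism. It is not homeomorphic to any computable Polish space, and its Cantor--Bendixson rank is $\omega_1^{CK}$. The space of marked groups on $k$ generators is computably homeomorphic to the same space, for every $k\ge2$. We also give a connected Lie group whose Chabauty space is not homeomorphic to any computably compact space.
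\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The closed subgroups of a locally compact (l.c.) Polish group $G$ form a compact space $\Sub(G)$, called its Chabauty space. The topology is generated by the conditions of missing a given compact set and of meeting a given open set. This paper asks how complicated $\Sub(G)$ can be when $G$ is computable.

Melnikov and Nies \cite[Theorem~1.1]{MN} place $\Sub(G)$ inside the hyperspace $\mathcal K(G^*)$ of the one-point compactification of $G$. For computably l.c.\ $G$ they show that $\mathcal K(G^*)$ is computably compact, that $\Sub(G)$ is a $\Pi^0_1$ subset of it, and that this subset need not be computably closed. Their counterexample is a specially built presentation of the free abelian group of infinite rank, a group whose usual presentation is well behaved. They ask whether some computable discrete group is a counterexample in all of its computable presentations.

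We show that every $\Pi^0_1$ class occurs as a clopen part of the Chabauty space of one familiar group. The failure of computability is then a property of the homeomorphism type. We have three main results; the terminology is recalled in Section~\ref{s:prelim}.

\subsection{The Chabauty space of $F_2\times F_2$}
Let $(P_e)_{e\in\omega}$ be the standard effective list of the $\Pi^0_1$ classes in $2^\omega$, and let $\la\cdot,\cdot\ra$ be Cantor's pairing function. The $\Pi^0_1$ class
\[
\UU=\{0^\omega\}\cup\{0^{\la e,i\ra}1\xi : e,i\in\omega,\ \xi\in P_e\}
\]
is the one-point compactification of the disjoint union of all $\Pi^0_1$ classes, each taken infinitely often. Write $F_k$ for the free group of rank $k$.

\begin{theorem}\label{thm:main}
Let $G$ be the discrete group $F_2\times F_2$.
\begin{enumerate}
\item $\Sub(G)$ is computably homeomorphic to $\UU$. Every $\Pi^0_1$ class, and the Chabauty space of every totally disconnected computably l.c.\ group, is computably homeomorphic to a clopen subset of $\Sub(G)$.
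\item $\Sub(G)$ is not homeomorphic to any computable Polish space.
\item The Cantor--Bendixson rank of $\Sub(G)$ is $\omega_1^{CK}$, the least noncomputable ordinal.
\end{enumerate}
\end{theorem}

Thus, up to computable homeomorphism, the clopen subsets of the Chabauty spaces of totally disconnected computably l.c.\ groups are \emph{exactly} the $\Pi^0_1$ classes. Clopen subsets cannot be replaced here by whole spaces, because a Chabauty space has a computable point and a nonempty $\Pi^0_1$ class need not have one.

Part (2) answers the question of Melnikov and Nies in a strong form. The question as posed can already be answered using Mihailova's theorem \cite{Mih} that subgroup membership in $F_2\times F_2$ is undecidable, but that argument says nothing about the homeomorphism type. No torsion-free abelian group can serve. Such a group, if computable, has a presentation with a computable basis \cite{Dob}, and in that presentation linear algebra decides which basic open sets meet the Chabauty space.

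\subsection{The space of marked groups}
The normal subgroups of $F_k$ form a closed subspace $\Nor(F_k)$ of $\Sub(F_k)$, known as the space of marked groups on $k$ generators. Theorem~\ref{thm:main} is deduced from our second result. We order $2^\omega$ lexicographically and subgroups by inclusion.

\begin{theorem}\label{thm:marked}\mbox{}
\begin{enumerate}
\item For every nonempty $\Pi^0_1$ class $P$ there are a finite set $R\subseteq F_2$, an element $w\in F_2$, and an order-preserving computable homeomorphism from $P$ onto
\[
\{J\in\Nor(F_2): R\subseteq J,\ w\notin J\}.
\]
\item For every $k\ge2$, the space $\Nor(F_k)$ is computably homeomorphic to $\UU$.
\end{enumerate}
\end{theorem}

In particular, the spaces $\Nor(F_k)$ for $k\ge2$ are homeomorphic to one another, and parts (2) and (3) of Theorem~\ref{thm:main} apply to them. The closest earlier results that we know are the following. Rauzy \cite{Rau} showed that the space of marked groups has no computable dense sequence, and no computable presentation for its standard ultrametric. He left open whether the latter holds for every compatible metric; our results show that it does. Cornulier \cite{Cor} found points of $\Nor(F_k)$ of every Cantor--Bendixson rank below $\omega^\omega$. Corollary~\ref{cor:rank} gives finitely presented groups of every computable rank, and no further ranks occur. Theorem~\ref{thm:marked} is a group-theoretic counterpart of Hanf's description of the Lindenbaum algebra of first-order logic \cite{Hanf}.

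\subsection{The connected case}
Our third result shows that the phenomenon also occurs in Lie groups. Let $\mathrm{Aff}^+(\RR^2)=\RR^2\rtimes GL_2^+(\RR)$ be the group of orientation-preserving affine maps of the plane. It is connected, and it is computably l.c.\ in its usual coordinates.

\begin{theorem}\label{thm:lie}
Let $\GG=\mathrm{Aff}^+(\RR^2)\times\mathrm{Aff}^+(\RR^2)$.
\begin{enumerate}
\item For every $\Pi^0_1$ class $P$, some open subset of $\Sub(\GG)$ is homeomorphic to $P\times\RR^{12}$.
\item $\Sub(\GG)$ is not homeomorphic to any computably compact space. Hence it is not computably closed in $\mathcal K(\GG^*)$ for any computably l.c.\ presentation of~$\GG$.
\end{enumerate}
\end{theorem}

\subsection{The method}
The main task is to build a finitely presented group whose normal subgroups omitting one element form a prescribed chain. The overall scheme follows OpenAI's recent proof of the Boone--Higman conjecture \cite{OAI}. There a finitely presented monoid is encoded in itself by a fixed-point argument, long codes make the recursion well founded, and a mapping torus eventually yields a finitely presented group. That work aims at one simple object with decidable word problem. We have to control a whole $\Pi^0_1$ class of quotients, possibly none of them decidable. We do this by iterating monotone operators on normal subgroups, and by imposing the implications between words that hold along all the iterations. No result of \cite{OAI} is used.

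Forcing one word into the normal closure of another by an HNN extension is the device of Boone and Higman \cite{BH}. Lemma~\ref{lem:rope} is a quantitative form of Higman's rope trick \cite{Hig}, and the reduction to two generators adapts the wreath product argument of B.~H.~Neumann and H.~Neumann \cite{NN}. The one deep group-theoretic input is the embedding theorem of Birget, Ol'shanskii, Rips and Sapir \cite{BORS}.

\section{$\Pi^0_1$ classes and computable groups}\label{s:prelim}

We follow \cite{Soa} for computability theory, \cite{DM,MN} for computable topology, and \cite{LS} for free products, HNN extensions and Britton's lemma. Our convention for commutators is $[x,y]=x^{-1}y^{-1}xy$.

\subsection{Effectively closed sets}
A \emph{computable Polish space} is a complete metric space with a dense sequence of \emph{special points} whose distances are uniformly computable. A \emph{basic ball} is an open ball with special centre and rational radius. The space is \emph{computably compact} if it is compact and its finite covers by basic balls can be listed. A set is $\Pi^0_1$ if its complement is a c.e.\ union of basic balls. It is \emph{computably closed} if, in addition, the basic balls meeting it can be listed. A computably closed subset of a computably compact space is computably compact. A \emph{$\Pi^0_1$ class} is a $\Pi^0_1$ subset of $2^\omega$. We use the following standard fact.

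\begin{fact}\label{fact:cpt}
Let $C$ be a $\Pi^0_1$ subset of a computably compact space. It is uniformly $\Sigma^0_1$ whether a c.e.\ open set contains $C$. A computable injection from $C$ into a computably compact space has $\Pi^0_1$ image and computable inverse.
\end{fact}

A \emph{splitting} of such a set $C$ is a pair $(V^0,V^1)$ of finite unions of basic balls that together cover $C$, where the distance between the centres of any ball of $V^0$ and any ball of $V^1$ exceeds the sum of their radii. By Fact~\ref{fact:cpt} the splittings of $C$ can be listed. By compactness, every partition of $C$ into two closed sets is induced by a splitting.

\begin{lemma}\label{lem:td}
If $G$ is a totally disconnected computably l.c.\ group, then $\Sub(G)$ is computably homeomorphic to a $\Pi^0_1$ class.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1 and Section~6]{MN}, $\Sub(G)$ is a totally disconnected $\Pi^0_1$ subset of a computably compact space. List its splittings $(V_i^0,V_i^1)$. Send $H$ to the sequence $\xi$ such that $H\in V_i^{\xi(i)}$ for all $i$. This map is computable and injective, so Fact~\ref{fact:cpt} applies.
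\end{proof}

For a computable discrete group $G$ we regard $\Sub(G)$ and the set $\Nor(G)$ of normal subgroups as $\Pi^0_1$ classes in $2^G$. The computable injection $H\mapsto H\cup\{\infty\}$ identifies this presentation with the one in \cite{MN}.

\begin{lemma}\label{lem:absorb}
If a $\Pi^0_1$ class $C$ has a clopen subset computably homeomorphic to $\UU$, then $C$ is computably homeomorphic to $\UU$.
\end{lemma}

\begin{proof}
The complement of that subset in $C$ is $P_e$ for some $e$. So it suffices to give a computable bijection $P_e\sqcup\UU\to\UU$. Send $\xi\in P_e$ to $0^{\la e,0\ra}1\xi$. Send $0^{\la e,i\ra}1\xi\in\UU$ to $0^{\la e,i+1\ra}1\xi$, and fix all other points of $\UU$.
\end{proof}

We need two known results on Boolean algebras; see \cite{BHM} for their combination.

\begin{theorem}\label{thm:feiner}\mbox{}
\begin{enumerate}
\item {\rm(Feiner \cite{Fei})} There is a nonempty $\Pi^0_1$ class whose Boolean algebra of clopen sets has no computable copy.
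\item {\rm(Harrison-Trainor, Melnikov and Ng \cite{HMN})} If a compact totally disconnected space is homeomorphic to a computable Polish space, then its Boolean algebra of clopen sets has a computable copy.
\end{enumerate}
\end{theorem}

\subsection{Words and weights}
A \emph{weighted alphabet} is a computable set $Z$ with a computable function $\|\cdot\|\colon Z\to\{1,2,\dots\}$ such that the letters of weight at most $n$ form a finite list computable from $n$. The weight of a group word, reduced or not, is the sum of the weights of its letters. In a finite alphabet all letters have weight $1$, so that the weight of a word $u$ is its length $|u|$. The free group on $Z$ is $F(Z)$.

\begin{definition}
A map $\Theta$ from a set $\mathcal D\subseteq\Nor(F(Z))$ to $\Nor(F(Z'))$ is \emph{tame} if it preserves inclusion, and there are a constant $\lambda$ and an oracle algorithm with the following property. For each oracle $N\in\mathcal D$ the algorithm decides $\Theta(N)$, and on input $r$ it queries only words of weight at most $\lambda\|r\|$.
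\end{definition}

Nothing is required for oracles outside $\mathcal D$. A composition of tame maps is tame.

\begin{theorem}[Birget, Ol'shanskii, Rips and Sapir]\label{thm:bors}
Every finitely generated group $A$ with solvable word problem embeds in a finitely presented group $Q$ with solvable word problem, in such a way that word length in $A$ is bounded by a constant multiple of word length in $Q$.
\end{theorem}

This is contained in \cite[Theorem~1.1]{BORS}. If the word problem of $A$ is solvable in time $T(n)$ with $T^4$ superadditive, that theorem gives an undistorted embedding in a finitely presented group with an isoperimetric function equivalent to $n^2T(n^2)^4$. We can take $T$ computable, and a computable isoperimetric function solves the word problem.

\section{A finitely presented group that enforces all c.e.\ rules}\label{s:rules}

Fix letters $y_0,y_1,\dots$. A \emph{rule} is a pair $(u,v)$ of reduced words in these letters with $u$ nonempty. It is read as ``if $u=1$ then $v=1$''. We regard the standard list $(W_e)$ of c.e.\ sets as a list of sets of rules.

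Let $X=\{x_{e,j}:e,j\in\omega\}$, with $\|x_{e,j}\|=e+j+1$, and let $\kappa_e$ be the substitution $y_j\mapsto x_{e,j}$. Let $(u_i,v_i)_{i\in\omega}$ be a computable list of all pairs
\[
(\kappa_e(u),\kappa_e(v))\qquad\text{with } e\ge1 \text{ and } (u,v)\in W_e .
\]
Call $N\in\Nor(F(X))$ \emph{admissible} if $u_i\in N$ implies $v_i\in N$ for every $i$. The trivial subgroup $\mathbf 1$ is admissible. Let $c$ be a new letter. This section proves the following.

\begin{proposition}\label{prop:univ}
There are a finite alphabet $Y$, a finite set $R_0\subseteq F(Y)$ with a nontrivial member, a homomorphism $\iota\colon F(X\cup\{c\})\to[F(Y),F(Y)]$, and a tame map $N\mapsto\widehat N$ from the admissible subgroups to $\Nor(F(Y))$, such that:
\begin{enumerate}
\item for every $i$, $\iota(v_i)$ lies in the normal closure of $R_0\cup\{\iota(u_i)\}$;
\item for every admissible $N$ we have $R_0\subseteq\widehat N$, and $\iota$ induces an embedding of $(F(X)/N)*\la c\ra$ in $F(Y)/\widehat N$.
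\end{enumerate}
\end{proposition}

\subsection{Turning rules into relations}
Let $Z=X\cup\{c\}\cup\{a_i,b_i:i\in\omega\}$, with $\|c\|=1$ and $\|a_i\|=\|b_i\|=i+2\|u_i\|+\|v_i\|$. Put
\[
\alpha_i=u_ia_i^{-1}u_ia_i,\qquad \beta_i=c^{-1}v_ic\,\alpha_i .
\]
For admissible $N$, let $N^\sharp$ be the normal closure in $F(Z)$ of $N$ and all the words $b_i^{-1}\alpha_ib_i\beta_i^{-1}$.

\begin{lemma}\label{lem:rules}
The map $N\mapsto N^\sharp$ is tame, and the natural map from $(F(X)/N)*\la c\ra$ to $F(Z)/N^\sharp$ is injective.
\end{lemma}

\begin{proof}
Let $D=(F(X)/N)*\la c\ra$ and $D'=D*F(a_0,a_1,\dots)$. If $u_i\in N$, then $v_i\in N$, so $\alpha_i=\beta_i=1$ in $D'$. If $u_i\notin N$, then $u_i$ and $c^{-1}v_icu_i$ are nontrivial in $D$. In this case both $\alpha_i$ and $\beta_i$ have the form $da_i^{-1}d'a_i$ with $d,d'\in D\setminus\{1\}$. Hence they have infinite order, and any word equal to $\alpha_i^k$ or $\beta_i^k$ in $D'$ has at least $2|k|$ occurrences of $a_i^{\pm1}$. It follows that $F(Z)/N^\sharp$ is an HNN extension of $D'$ with stable letters $b_i$. This gives injectivity. Clearly the map preserves inclusion.

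For a word $z$, let $\|z\|_X$ and $\|z\|_a$ be the total weights of its $X$-letters and of its $a$-letters. Call $z$ \emph{$b$-free} if no $b_i^{\pm1}$ occurs in it. The usual reduction in a free product tests whether a $b$-free word $z$ is trivial in $D'$, using queries to $N$ of weight at most $\|z\|_X$.

On input $r$, repeat the following step as long as possible. Find a subword $b_i^{-1}zb_i$ with $z$ $b$-free, and an integer $k$, such that $z=\alpha_i^k$ in $D'$ and $2|k|$ is at most the number of occurrences of $a_i^{\pm1}$ in $z$. Replace this subword by the word $\beta_i^k$. Subwords $b_izb_i^{-1}$ are treated in the same way, with $\alpha_i$ and $\beta_i$ interchanged. No other cancellation is made. Each step removes two $b$-letters. By the first paragraph, the bound on $k$ does not cause any pinch to be missed; when $u_i\in N$ one can take $k=0$. By Britton's lemma, $r\in N^\sharp$ if and only if the final word is $b$-free and trivial in $D'$.

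No step increases $\|\cdot\|_a$. Each inserted word $\alpha_i^k$ or $\beta_i^k$ has $X$-weight at most its $a$-weight. Being $b$-free, it is either left intact or entirely deleted by each later step. So the $X$-weight of the current word never exceeds $\|r\|_X+\|r\|_a\le\|r\|$. The words $z\alpha_i^{-k}$ and $z\beta_i^{-k}$ that we test therefore have $X$-weight at most $2\|r\|$.
\end{proof}

\subsection{A rope trick with linear use}
We use the next lemma twice, first to obtain finite generation and then to obtain a finite presentation.

\begin{lemma}\label{lem:rope}
Let $Z$ be any weighted alphabet, let $Q$ be a group with finite generating set $S$ and solvable word problem, and let $\theta\colon F(Z)\to F(S)$ be a computable homomorphism. Let $N_0$ and $L$ be the kernel and the image of the induced map $F(Z)\to Q$. Suppose that for some constant $\lambda$, each word $q$ over $S$ representing an element of $L$ equals $\theta(z)$ in $Q$ for some word $z$ with $\|z\|\le\lambda|q|$.

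Let $h$ be a new letter, and define the homomorphism $\jmath\colon F(Z)\to F(S\cup\{h\})$ on letters by $\jmath(z)=[\theta(z),h]$. Then there is a tame map $N\mapsto N'$, from the normal subgroups of $F(Z)$ containing $N_0$ to $\Nor(F(S\cup\{h\}))$, such that $\jmath^{-1}(N')=N$. Moreover, $N_0'$ is the normal closure of the relators of $Q$ and the words $[s,\jmath(z)]$ for $s\in S$, $z\in Z$.
\end{lemma}

\begin{proof}
Since $N\supseteq N_0$, the formula $\theta(z)\mapsto zN$ defines a homomorphism $L\to F(Z)/N$. Form the HNN extension of $Q\times F(Z)/N$ in which $h$ conjugates $L\times\{1\}$ to the graph of this homomorphism:
\[
h^{-1}(\theta(z),1)h=(\theta(z),zN)\qquad(z\in F(Z)).
\]
In this group $\jmath(z)$ represents $(1,zN)$, so $S\cup\{h\}$ generates it. Let $N'$ be the set of its relations in these generators. Then $\jmath^{-1}(N')=N$, and $N\mapsto N'$ preserves inclusion.

To decide whether $r\in N'$, we maintain an expression
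\[
(q_0,z_0)\,h^{\pm1}(q_1,z_1)\,h^{\pm1}\cdots(q_l,z_l)
\]
for $r$, in which the $q_i$ and $z_i$ are words with $\sum_i|q_i|\le|r|$ and $\|z_i\|\le\lambda|q_i|$. Initially all $z_i$ are empty. For a pair $(q,z)$ between opposite powers of $h$, search the finitely many words $z'$ of weight at most $\lambda|q|$ for one with $\theta(z')=q$ in $Q$. If there is none, then $q\notin L$ and there is no pinch here. Otherwise:
\begin{itemize}
\item $h^{-1}(q,z)h$ is a pinch exactly when $z\in N$, and then we replace it by $(q,z')$;
\item $h(q,z)h^{-1}$ is a pinch exactly when $z^{-1}z'\in N$, and then we replace it by $(q,1)$.
\end{itemize}
We then merge adjacent pairs by concatenation. The two bounds are preserved. When no pinch remains, $r\in N'$ if and only if a single pair $(q,z)$ is left, $q=1$ in $Q$, and $z\in N$. Every query has weight at most $2\lambda|r|$.

The words in the last assertion lie in $N_0'$. Modulo these words, the image of $\jmath$ commutes with $Q$. So the identity $h^{-1}\theta(z)h=\theta(z)\jmath(z)$, true for letters by definition, holds for all $z\in F(Z)$. For $z\in N_0$ it gives $\jmath(z)=1$. Thus all defining relations of the HNN extension for $N_0$ follow.
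\end{proof}

\subsection{Proof of Proposition~\ref{prop:univ}}
List the alphabet $Z$ of Lemma~\ref{lem:rules} computably, without repetition, as $z_0,z_1,\dots$. Apply Lemma~\ref{lem:rope} with $Q=F(p_0,p_1)$ and
\[
\theta(z_i)=p_1^{-i}\,p_0^{\|z_i\|}\,p_1^{i}.
\]
For a reduced word $z$, the reduced form of $\theta(z)$ contains exactly $\|z\|$ letters $p_0^{\pm1}$. So the kernel is trivial and the hypothesis holds with $\lambda=1$. We obtain $\jmath_1\colon F(Z)\to F(p_0,p_1,h)$ and a tame map $\Theta_1$.

The group $F(p_0,p_1,h)/\Theta_1(\mathbf 1^\sharp)$ has solvable word problem, because $\mathbf 1$ is decidable. Embed it in a finitely presented group $Q$ by Theorem~\ref{thm:bors}. Apply Lemma~\ref{lem:rope} to this embedding, with the alphabet $\{p_0,p_1,h\}$ and $N_0=\Theta_1(\mathbf 1^\sharp)$. We obtain a finite alphabet $Y$, a homomorphism $\jmath_2$ into $[F(Y),F(Y)]$, and a tame map $\Theta_2$. Put
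\[
\iota=\jmath_2\jmath_1,\qquad \widehat N=\Theta_2(\Theta_1(N^\sharp)).
\]
The composition is defined because the maps preserve inclusion, and it is tame. The last part of Lemma~\ref{lem:rope} gives a finite set $R_0$ that normally generates $\widehat{\mathbf 1}$. It includes the nontrivial words $[s,\jmath_2(p_0)]$.

Regarding $\iota$ as a map on $F(Z)$, we have $\iota^{-1}(\widehat N)=N^\sharp$. Also $R_0\subseteq\widehat{\mathbf 1}\subseteq\widehat N$. So (2) follows from Lemma~\ref{lem:rules}. For (1), let $M$ be the normal closure of $R_0\cup\{\iota(u_i)\}$. The normal subgroup $\iota^{-1}(M)$ contains $\mathbf 1^\sharp$ and $u_i$. It therefore contains $\alpha_i$, then $\beta_i$, and then $v_i$. \qed

\section{Prescribing the invariant normal subgroups}\label{s:fix}

Fix the objects of Proposition~\ref{prop:univ}, and let $\lambda\ge1$ be a constant for the tame map $N\mapsto\widehat N$. Rename the letters so that $Y=\{y_0,\dots,y_{m-1}\}$. Put $F=F(Y)$ and $w=\iota(c)$.

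\begin{proposition}\label{prop:fix}
Let $P$ be a nonempty $\Pi^0_1$ class. There are a homomorphism $\phi\colon F\to[F,F]$ and a computable map $\xi\mapsto M_\xi$ from $P$ to $\Nor(F)$ such that:
\begin{enumerate}
\item the $M_\xi$ are exactly the proper normal subgroups $M$ of $F$ that satisfy $R_0\subseteq M=\phi^{-1}(M)$;
\item if $\eta<\xi$, then $M_\eta$ is a subgroup of infinite index in $M_\xi$;
\item $w\notin\phi(F)M_\xi$, and $[\phi(u),w]\notin M_\xi$ whenever $u\notin M_\xi$.
\end{enumerate}
\end{proposition}

\noindent\emph{The idea.} We copy $F$ into the $e$-th block of $X$, so that the rules in $W_e$ speak about $F$ itself. Starting from $F$ and repeatedly applying $N\mapsto\widehat N$ gives a decreasing sequence of normal subgroups for each $\xi$. When $e$ is large this sequence converges at a known rate. The recursion theorem lets us take $W_e$ to be the set of rules that hold along all these sequences.

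\subsection{The choice of the index}
Let $(\delta_j)$ be a computable list of the sequences $\sigma0^\omega$, each given by the finite string $\sigma$. Whether $\delta_j\le\xi$ can be decided from $j$ and $\xi$. If $\eta<\xi$, then $\eta<\delta_j\le\xi$ for some $j$. Let $A_\xi$ be the abelian group with generators $\varepsilon_j$, $j\in\omega$, and relations $\varepsilon_j=1$ for those $j$ with $\delta_j\le\xi$.

For $e\ge1$, $\xi\in2^\omega$ and $M\in\Nor(F)$, let $N(e,\xi,M)$ be the kernel of the homomorphism $F(X)\to (F/M)\times A_\xi$ given by
\[
x_{e,j}\mapsto (y_jM,1)\quad(j<m),\qquad x_{0,j}\mapsto(1,\varepsilon_j)\quad(j\in\omega),
\]
with all other letters sent to $1$. This kernel increases with $\xi$ and with $M$. Whether a word $z$ belongs to it is decided using $\xi$ and one query to $M$, of length at most $\|z\|/e$. Composing with the algorithm for $N\mapsto\widehat N$ gives an algorithm $\mathcal A_e$ with oracles $\xi$ and $M$, uniformly in $e$. Whenever $N=N(e,\xi,M)$ is admissible, $\mathcal A_e$ decides $\widehat N$, and on input $u$ its queries to $M$ have length at most $\lambda|u|/e$.

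Define a partial computable functional $\Phi^\xi(e,k,u)$, for $e\ge1$ and words $u$ over $Y$, by recursion on $k$. Let $\Phi^\xi(e,0,u)$ accept every $u$. To compute $\Phi^\xi(e,k+1,u)$, run $\mathcal A_e$ on $u$, answering each query ``$v\in M$?'' by $\Phi^\xi(e,k,v)$.

Consider the rules $(u,v)$ over $Y$ with the following property.
\begin{quote}
For all $\xi\in P$ and all $k\le\max(|u|,|v|)$, both $\Phi^\xi(e,k,u)$ and $\Phi^\xi(e,k,v)$ halt, and if the first accepts then so does the second.
\end{quote}
By Fact~\ref{fact:cpt} these rules form a c.e.\ set $W_{f(e)}$, where $f$ is a total computable function; for $e=0$ take the empty set. The recursion theorem gives infinitely many fixed points. Fix $e>\lambda$ with $W_e=W_{f(e)}$, and let $\phi\colon F\to[F,F]$ be the map $\iota\kappa_e$.

\subsection{The iteration}
Call $M\in\Nor(F)$ \emph{good} if $u\in M$ implies $v\in M$ for all $(u,v)\in W_e$. If $M$ is good, then $N=N(e,\xi,M)$ is admissible. Indeed, the rules in block $e$ hold by assumption, and the rules in the other blocks involve only letters that lie in $N$. So we may put $\Theta_\xi(M)=\widehat N$. Since $e>\lambda$, on a nonempty input $\mathcal A_e$ queries only shorter words. Hence, for good $M$ and $M'$ and $n\ge0$:
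\begin{equation}\label{eq:contract}
\begin{gathered}
\text{if $M$ and $M'$ agree on words of length at most $n$, then}\\
\text{$\Theta_\xi(M)$ and $\Theta_\xi(M')$ agree on words of length at most $n+1$.}
\end{gathered}
\end{equation}

\begin{claim}\label{cl:good}
Let $\xi\in P$. For each $k$, the function $\Phi^\xi(e,k,\cdot)$ is total and decides a good normal subgroup $M^k_\xi$. If $k\ge1$, then $M_\xi^{k}=\Theta_\xi(M_\xi^{k-1})$, and $M_\xi^k$ agrees with $M_\xi^{k-1}$ on words of length at most $k-1$.
\end{claim}

\begin{proof}
The subgroup $M^0_\xi=F$ is good. Assume the claim up to $k$. As $M^k_\xi$ is good, $\Phi^\xi(e,k+1,\cdot)$ decides the normal subgroup $M_\xi^{k+1}=\Theta_\xi(M^k_\xi)$. This subgroup agrees with $M^k_\xi$ on words of length at most $k$: for $k=0$ this is trivial, and otherwise it follows from \eqref{eq:contract}.

Now let $(u,v)\in W_e$. If $k+1\le\max(|u|,|v|)$, then $M^{k+1}_\xi$ obeys this rule because $(u,v)\in W_{f(e)}$. Otherwise $|u|,|v|\le k$, and $M^{k+1}_\xi$ obeys it because $M^k_\xi$ does.
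\end{proof}

By induction and monotonicity, $M^k_\xi$ decreases with $k$ and increases with $\xi\in P$. Put $M_\xi=\bigcap_kM^k_\xi$. By Claim~\ref{cl:good},
\begin{equation}\label{eq:limit}
u\in M_\xi\iff u\in M_\xi^k\qquad\text{whenever }k\ge|u|.
\end{equation}
Thus $\xi\mapsto M_\xi$ is computable on $P$.

Proposition~\ref{prop:univ}(2) gives $R_0\subseteq M^{k}_\xi$ and $\phi^{-1}(M^{k+1}_\xi)=M^k_\xi$ for all $k$. Therefore
\begin{equation}\label{eq:shift}
R_0\subseteq M_\xi=\phi^{-1}(M_\xi),\qquad\text{and}\qquad \phi^n(F)\subseteq M^k_\xi\ \text{ for } n\ge k.
\end{equation}
The embedding in Proposition~\ref{prop:univ}(2) has three further consequences. First, $w\notin M^1_\xi$, while $M^1_\xi\supseteq\phi(F)M_\xi$. Second, if $u\notin M^k_\xi$, then $[\kappa_e(u),c]$ is nontrivial in the free product, so $[\phi(u),w]\notin M^{k+1}_\xi$. Third, if $\eta<\delta_j\le\xi$, then $\iota(x_{0,j})$ lies in $M_\xi$ and has infinite order modulo $M_\eta$. This proves (2) and (3) of Proposition~\ref{prop:fix}, and shows that every $M_\xi$ has the properties in (1).

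\subsection{There are no other invariant subgroups}
Let $M$ be a proper normal subgroup of $F$ with $R_0\subseteq M=\phi^{-1}(M)$. For $u\in F$ put
\[
I(u)=\{\xi\in P: u\in M_\xi\}.
\]
This is a clopen final segment of $P$. In particular, these sets form a chain under inclusion.

\begin{claim}\label{cl:up}
If $1\ne u\in M$ and $I(u)\subseteq I(v)$, then $v\in M$.
\end{claim}

\begin{proof}
Take $u$ reduced and let $n=|u|$. We check that every $M^k_\xi$ with $\xi\in P$ obeys the rule $(u,\phi^n(v))$. If $k\le n$, then $\phi^n(v)\in M^k_\xi$ by \eqref{eq:shift}. If $k>n$ and $u\in M^k_\xi$, then $\xi\in I(u)$ by \eqref{eq:limit}. So $v\in M_\xi$, and hence $\phi^n(v)\in M_\xi\subseteq M^k_\xi$.

It follows that $(u,\phi^n(v))\in W_{f(e)}=W_e$. By Proposition~\ref{prop:univ}(1), $\phi^{n+1}(v)$ lies in the normal closure of $R_0\cup\{\phi(u)\}$, which is contained in $M$. Since $M=\phi^{-1}(M)$, we get $v\in M$.
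\end{proof}

The subgroup $M$ is nontrivial because it contains $R_0$. As $M\ne F$, Claim~\ref{cl:up} shows that $I(u)\neq\emptyset$ whenever $1\ne u\in M$. By compactness the intersection $I$ of these sets is nonempty and has a least element $\xi$. Then $M\subseteq M_\xi$. Conversely, let $v\in M_\xi$. The open final segment $I(v)$ contains $I$. By compactness it contains $I(u)$ for some nontrivial $u\in M$, and Claim~\ref{cl:up} gives $v\in M$. So $M=M_\xi$, and Proposition~\ref{prop:fix} is proved. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:marked}}\label{s:main}

\subsection{A finitely presented group on two generators}
Fix a nonempty $\Pi^0_1$ class $P$, and take $\phi$ and $M_\xi$ from Proposition~\ref{prop:fix}. Let $n=2^m$ and
\[
G=\big\la\, Y,t \ \big|\ R_0,\ \ t^{-n}yt^n=\phi(y),\ \ [y,t^{-i}y't^i]=1\quad(y,y'\in Y,\ 0<i<n)\,\big\ra .
\]

\begin{lemma}\label{lem:two}
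$G$ is generated by two elements.
\end{lemma}

\begin{proof}
For $i\in\ZZ$ let $B_i=t^{-i}\la Y\ra t^i\le G$. Then $B_{i+n}\subseteq B_i$, and $B_i$ commutes with $B_j$ when $0<j-i<n$. Hence $B_i$ commutes with $B_j$ whenever $i\not\equiv j\pmod n$. Put $g=\prod_{j<m}t^{-2^j}y_jt^{2^j}$. Then
\[
t^{2^j}gt^{-2^j}=y_jz_j,\qquad\text{where } z_j\in\prod_{i\ne j}B_{2^i-2^j}.
\]
The numbers $2^i-2^j$, for distinct $i,j<m$, are nonzero and pairwise distinct modulo $n$. So the $z_j$ commute with one another and with $\la Y\ra$. Consequently a word in $[F,F]$ has the same value at $(y_jz_j)_{j<m}$ as at $(y_j)_{j<m}$. Thus $\la g,t\ra$ contains each $\phi(y_j)$, and hence each $y_j=t^n\phi(y_j)t^{-n}$.
\end{proof}

For $\xi\in P$, let $N_\xi$ be the normal closure in $G$ of the image of $M_\xi$, and put $G_\xi=G/N_\xi$. The map $\phi$ induces an injective endomorphism of $B=F/M_\xi$. So
\[
\psi(b_0,\dots,b_{n-1})=(\phi(b_{n-1}),b_0,\dots,b_{n-2})
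\]
is an injective endomorphism of $B^n$. It is not surjective, by Proposition~\ref{prop:fix}(3). Comparing presentations, we see that $G_\xi$ is the ascending HNN extension
\[
G_\xi=\la B^n,t\mid t^{-1}bt=\psi(b)\ \ (b\in B^n)\ra .
\]
Here $B$ is the factor with index $0$, and $t^{-i}Bt^i$ is the factor with index $i$ for $0\le i<n$. Let $\chi\colon G_\xi\to\ZZ$ be the exponent sum of $t$. Its kernel is the strictly increasing union $K=\bigcup_{j\ge0}t^jB^nt^{-j}$.

\begin{lemma}\label{lem:normal}
The map $\xi\mapsto N_\xi$ is a computable, strictly increasing bijection from $P$ onto the set of normal subgroups of $G$ that omit $w$.
\end{lemma}

\begin{proof}
Since $B$ embeds in $G_\xi$, the elements of $F$ that map into $N_\xi$ are those of $M_\xi$. So $w\notin N_\xi$, and the map is strictly increasing. A word in which $t$ has nonzero exponent sum is not in $N_\xi$. Any other word can be effectively conjugated by a power of $t$ and rewritten as an $n$-tuple of words over $Y$. It lies in $N_\xi$ exactly when all entries lie in $M_\xi$. So membership in $N_\xi$ is decidable uniformly from $\xi$.

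Let $N$ be a normal subgroup of $G$ with $w\notin N$. Its preimage $M$ in $F$ is proper and contains $R_0$. Also $M=\phi^{-1}(M)$, because $u$ and $\phi(u)$ are conjugate in $G$. So $M=M_\xi$ for some $\xi\in P$. Thus $N\supseteq N_\xi$, and $\overline N=N/N_\xi$ meets $B$ trivially. We show that $\overline N$ is trivial.

Suppose $b\in\overline N\cap B^n$ and $b_i\ne1$. Then $\overline N$ contains $\psi^n(b)=(\phi(b_0),\dots,\phi(b_{n-1}))$, and hence also
\[
[\psi^n(b),t^{-i}wt^i]=t^{-i}[\phi(b_i),w]t^i .
\]
So $[\phi(b_i),w]\in\overline N\cap B$. This element is nontrivial by Proposition~\ref{prop:fix}(3), a contradiction. Therefore $\overline N\cap K$ is trivial, and $\overline N$ commutes with $K$.

If $\overline N$ were nontrivial, it would contain an element $bt^{-j}$ with $b\in K$ and $j>0$. After conjugating by a power of $t$ we may assume $b\in B^n$. Then $\psi^j$ would be conjugation by $b$ on $B^n$. This is impossible, because $\psi$ is not surjective.
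\end{proof}

\subsection{Proof of Theorem~\ref{thm:marked}}
By Lemma~\ref{lem:two} there is an epimorphism $F_2\to G$. Since $G$ is finitely presented, its kernel is the normal closure of a finite set $R$. Write $w$ also for a preimage of $w$ in $F_2$, and let $J_\xi$ be the preimage of $N_\xi$. By Lemma~\ref{lem:normal} and Fact~\ref{fact:cpt}, the map $\xi\mapsto J_\xi$ is the homeomorphism required in (1).

Taking $P=\UU$ gives a clopen copy of $\UU$ in $\Nor(F_2)$. In turn, $\Nor(F_2)$ is computably homeomorphic to the clopen set of members of $\Nor(F_k)$ that contain the last $k-2$ generators. Now (2) follows from Lemma~\ref{lem:absorb}. \qed

\medskip
A point has \emph{rank} $\alpha$ if it is isolated in the $\alpha$-th Cantor--Bendixson derivative. The rank of a space is the least ordinal at which the derivatives stabilize. By Kreisel's theorem \cite{Kre}, a $\Pi^0_1$ class has rank at most $\omega_1^{CK}$.

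\begin{corollary}\label{cor:rank}
An ordinal is the rank of a point of $\Nor(F_2)$ if and only if it is computable. Each such rank is attained by a finitely presented group with solvable word problem.
\end{corollary}

\begin{proof}
Necessity follows from Kreisel's theorem. Given a computable $\alpha\ge1$, take a computable well-ordering of $\omega$ of type $\omega^\alpha$. Its final segments form a $\Pi^0_1$ class $P$ homeomorphic to $\omega^\alpha+1$, in which the empty segment $0^\omega$ has rank $\alpha$. For $\alpha=0$ take $P=\{0^\omega\}$. Ranks of points are unchanged on passing to a clopen subset, so $J_{0^\omega}$ has rank $\alpha$. It is decidable. As the least of the $J_\xi$, it is the normal closure of $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Mihailova's fibre products \cite{Mih}. For $J\in\Nor(F_2)$ put
\[
H(J)=\{(g,g')\in F_2\times F_2: gJ=g'J\}.
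\]
If a subgroup $H$ contains the diagonal of $F_2\times F_2$, then $J=\{g:(g,1)\in H\}$ is normal and $H=H(J)$. So $J\mapsto H(J)$ is a computable homeomorphism from $\Nor(F_2)$ onto the set of subgroups containing the diagonal. This set is clopen, because the diagonal is finitely generated. Theorem~\ref{thm:marked} and Lemmas~\ref{lem:absorb} and~\ref{lem:td} now give (1).

A nonempty compact open subset of a computable Polish space is a finite union of basic balls. The special points in it can be listed, so it is itself a computable Polish space. By Theorem~\ref{thm:feiner}, no computable Polish space has an open subset homeomorphic to Feiner's class. With (1), this proves (2). The same argument applies to the disjoint union of all the spaces $\Nor(F_k)$, which is the space considered in \cite{Rau}. Part (3) follows from Kreisel's theorem and Corollary~\ref{cor:rank}. \qed

\section{Proof of Theorem~\ref{thm:lie}: a connected Lie group}\label{s:lie}

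We keep the notation of Section~\ref{s:main} for a nonempty $\Pi^0_1$ class $P$. Write $H_\xi=H(J_\xi)$, and let $\mu$ be the least element of $P$. The group $H_\mu$ is generated by the diagonal and $R\times\{1\}$, so it is finitely generated. If $\eta<\xi$, then $H_\eta$ has infinite index in $H_\xi$, by Proposition~\ref{prop:fix}(2).

\subsection{Passing to the modular group}
The commutator subgroup of $\Gamma=PSL_2(\ZZ)\cong C_2*C_3$ is free of rank $2$ and has index $6$. We identify it with $F_2$. The group $\Gamma$ maps onto the Euclidean $(2,3,6)$ rotation group $\ZZ^2\rtimes C_6$, taking $F_2$ onto $\ZZ^2$. So each element of $\Gamma\setminus F_2$ acts on the abelianization of $F_2$ as a nontrivial rotation. Such an element preserves no nonzero homomorphism $F_2\to\ZZ$.

\begin{lemma}\label{lem:modular}
The subgroups of $\Gamma\times\Gamma$ that contain $H_\mu$ and omit $(w,1)$ are exactly the $H_\xi$.
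\end{lemma}

\begin{proof}
We first show that every automorphism $\sigma$ of $G_\xi$ preserves $\chi$. Each $y\in Y$ is conjugate to $\phi(y)\in[F,F]$. So $K$ is the commutator subgroup of $G_\xi$, and $\chi\sigma=\pm\chi$. Suppose the sign is negative, so that $\sigma(t)=t^{-1}b$ with $b\in K$. Choose $j$ such that $C=t^jB^nt^{-j}$ contains $b$ and the finitely generated group $\sigma(B^n)$. Then $\sigma(t)C\sigma(t)^{-1}=t^{-1}Ct\subseteq C$. Hence
\[
K=\bigcup_{i\ge0}\sigma(t)^i\sigma(B^n)\sigma(t)^{-i}\subseteq C,
\]
which is false. It follows that an element of $\Gamma$ normalizing $J_\xi$ preserves the composite $F_2\to G_\xi\to\ZZ$, and so lies in $F_2$.

Now let $H$ contain $H_\mu$ and omit $(w,1)$. By Theorem~\ref{thm:marked}(1), $H\cap(F_2\times F_2)=H_\xi$ for some $\xi$. The subgroups $J_\xi\times\{1\}=H\cap(F_2\times\{1\})$ and $\{1\}\times J_\xi=H\cap(\{1\}\times F_2)$ are normal in $H$. So both coordinates of each element of $H$ lie in $F_2$, and $H=H_\xi$. The converse is clear.
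\end{proof}

\subsection{An open set of discrete subgroups}
Consider the following subgroups of $\GG$:
\begin{align*}
E&=(\ZZ^2\rtimes\{\pm I\})^2, & T&=(\RR^2\rtimes\{\pm I\})^2,\\
\Lambda_0&=(\ZZ^2\rtimes SL_2(\ZZ))^2, & \Lambda&=(\tfrac12\ZZ^2\rtimes SL_2(\ZZ))^2 .
\end{align*}
The subgroup $T$ is normal in $\GG$. The discrete subgroup $\Lambda$ is the normalizer of $E$. Indeed, an affine map $(v,g)$ with $\det g>0$ normalizes $\ZZ^2$ exactly when $g\in SL_2(\ZZ)$, and it conjugates $(0,-I)$ to $(2v,-I)$. Let $\pi\colon\Lambda\to\Gamma\times\Gamma$ be the natural map, and put
\[
\Sigma_\xi=\Lambda_0\cap\pi^{-1}(H_\xi).
\]
Then $\Sigma_\xi\cap T=E$, and $\xi\mapsto\Sigma_\xi$ is a homeomorphic embedding of $P$ in $\Sub(\Lambda)$.

\begin{lemma}\label{lem:open}
The set $\{\Sigma_\xi:\xi\in P\}$ is open in $\Sub(\Lambda)$.
\end{lemma}

\begin{proof}
Consider the subgroups $L\le\Lambda$ such that $L\supseteq\Sigma_\mu$, $L\cap\ker\pi=E$ and $(w,1)\notin\pi(L)$. They include every $\Sigma_\xi$. They form an open set, because $\Sigma_\mu$ is finitely generated and contains $E$, which has finite index in $\ker\pi$. For such an $L$, Lemma~\ref{lem:modular} gives $\pi(L)=H_\xi$ and $\pi(L\cap\Lambda_0)=H_\eta$ for some $\eta\le\xi$. As $\Lambda_0$ has finite index in $\Lambda$, we get $\eta=\xi$. Hence $L=(L\cap\Lambda_0)E=\Sigma_\xi$.
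\end{proof}

\begin{lemma}\label{lem:rigid}
If $L_i\to\Sigma_\xi$ in $\Sub(\GG)$, then for large $i$ we have $L_i=g_i\Sigma_{\xi_i}g_i^{-1}$, where $g_i\to1$ in $\GG$ and $\xi_i\to\xi$ in $P$.
\end{lemma}

\begin{proof}
Convergence means that each element of $\Sigma_\xi$ is a limit of elements of the $L_i$, and that each compact set disjoint from $\Sigma_\xi$ is eventually disjoint from $L_i$. Choose a compact symmetric neighbourhood $O$ of $1$ that contains no nontrivial subgroup and satisfies $O^2\cap\Lambda=\{1\}$. Every nontrivial element of $O$ has a power in the compact set $O^2\setminus\operatorname{int}O$. So $L_i\cap O=\{1\}$ for large $i$.

The group $E$ is generated by six involutions: in each factor of $\GG$, the half-turns about $(0,0)$, $(\frac12,0)$ and $(0,\frac12)$. Approximate them by elements of $L_i$. The squares of these elements tend to $1$, so they eventually equal $1$. Every involution of $\mathrm{Aff}^+(\RR^2)$ is a half-turn. So for large $i$ each approximating element is a half-turn in the appropriate factor and trivial in the other, and the centres converge. Let $g_i$ be the pair of affine maps taking the original centres to the approximating ones. Then $g_i\to1$, and the groups $L_i'=g_i^{-1}L_ig_i$ contain $E$ and converge to $\Sigma_\xi$.

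A subgroup of $\RR^4$ that properly contains $\ZZ^4$ contains a point of $[0,1]^4$ with some coordinate in $[\frac14,\frac34]$. These points form a compact set disjoint from $\Sigma_\xi$. So eventually $L'_i\cap\RR^4=\ZZ^4$, and therefore $L_i'\cap T=E$. Thus $L_i'$ normalizes $E$, so $L_i'\le\Lambda$. Since $\Lambda$ is discrete, $L_i'\to\Sigma_\xi$ in $\Sub(\Lambda)$. Now apply Lemma~\ref{lem:open}.
\end{proof}

Let $\Omega\cong\RR^{12}$ be an open neighbourhood of $1$ in $\GG$ with $\Omega^{-1}\Omega\cap\Lambda=\{1\}$. The map
\[
P\times\Omega\to\Sub(\GG),\qquad(\xi,g)\mapsto g\Sigma_\xi g^{-1},
\]
is continuous. It is injective, because $g\Sigma_\xi g^{-1}\cap T=gEg^{-1}$ determines $g\Lambda$, hence $g$, and then $\xi$ is determined too. It is open by Lemma~\ref{lem:rigid}, applied after conjugating by $g$. This proves Theorem~\ref{thm:lie}(1).

\subsection{Recovering the Boolean algebra}
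Theorem~\ref{thm:lie}(2) follows from part (1), Theorem~\ref{thm:feiner}(1), and the next lemma.

\begin{lemma}
Let $P\subseteq2^\omega$ be closed and nonempty. If a computably compact space has an open subset homeomorphic to $P\times\RR^d$, then the Boolean algebra of clopen subsets of $P$ has a computable copy.
\end{lemma}

\begin{proof}
Identify the open subset with $P\times\RR^d$. For a finite union $U$ of basic balls, let $U^+$ be the union of the corresponding closed balls; it is a $\Pi^0_1$ set. By compactness we can fix, in turn, such a union $U$, a closed ball $D\subseteq\RR^d$, and another such union $U_1$, with
\[
P\times\{0\}\subseteq U\subseteq U^+\subseteq P\times D\subseteq U_1^+\subseteq P\times\RR^d .
\]
List the splittings $(V^0_i,V^1_i)$ of $U_1^+$. Since $D$ is connected, $V_i^\epsilon\cap(P\times D)=C_i^\epsilon\times D$ for a partition of $P$ into clopen sets $C_i^0$ and $C_i^1$. Every clopen partition of $P$ into two sets arises in this way, because it induces a partition of $U_1^+$ into two closed sets.

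For a binary string $\sigma$ put $C_\sigma=\bigcap_{i<|\sigma|}C_i^{\sigma(i)}$. This set is nonempty exactly when $U\cap\bigcap_{i<|\sigma|}V_i^{\sigma(i)}$ contains a special point. It is empty exactly when $\bigcup_{i<|\sigma|}V_i^{1-\sigma(i)}$ contains $U^+$. Both conditions are $\Sigma^0_1$. So equality of Boolean combinations of the sets $C_i^0$ is decidable, and these combinations give a computable copy.
\end{proof}

Our description is less complete for connected groups than for totally disconnected ones. We do not know whether $\Sub(\GG)$ is homeomorphic to a computable Polish space, or which $\Pi^0_1$ sets of positive dimension occur as clopen subsets of Chabauty spaces.

\end{document}
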